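\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Poly}{{\rm Poly}}
\newcommand{\Wr}{{\rm Wr}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\pf}{\noindent{\bf Proof:}\ \ }
\newcommand{\fin}{\hfill$\triangleleft$\medskip}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Real projections with a given ramification curve]
{Surfaces of minimal degree, the Wronski map,\\
and real projections\\ with a given ramification curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational function whose critical points are all real becomes real after a
M\"obius transformation. This is the first case of the conjecture of B.~and
M.~Shapiro. It concerns projections of a rational normal curve with a
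prescribed ramification divisor.

Deopurkar, Duryev and Patel showed that prescribing the ramification divisor
is an enumerative problem for every surface of minimal degree, and asked
about the real picture in dimensions greater than one.

We prove that this problem is fully real for every smooth surface of minimal
degree: there is an open set of real ramification curves for which all the
projections are real. On a scroll, the points where the curve meets the
directrix may be chosen arbitrarily among the real points.

We also prove that the direct analogue of the Shapiro conjecture fails. A
non-real projection can have a real ramification curve that meets every real
horizontal curve of the scroll only in real points.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Sec.~\ref{s11} recalls the reality theorem for the Wronski map, and
Sec.~\ref{s12} describes the corresponding problem for surfaces. Our results
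are stated in Sec.~\ref{s13} and Sec.~\ref{s14}. The method is outlined in
Sec.~\ref{s15}.

\subsection{The Wronski map over the real numbers}\label{s11}
Let $\Poly_m$ be the space of complex polynomials of degree at most $m$, and
$G_r(L)$ the Grassmannian of $r$-dimensional subspaces of $L$. A subspace is
{\it real} if it is invariant under complex conjugation. The Wronskian
$\Wr(U)$ of a space of polynomials $U$ is defined up to a constant factor.

A point of $G_2(\Poly_m)$ is a projection of the rational normal curve to a
line, and its Wronskian is the ramification divisor. The number of
projections with a given general ramification divisor is a Catalan number,
\cite{Go}. Sottile proved that all of them are real when the ramification
points are real and lie at widely different scales, \cite{So}. Eremenko and
Gabrielov removed the condition on the scales, \cite{EG}. We shall use the
general form of their result.

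\medskip
{\bf Theorem A} (Mukhin--Tarasov--Varchenko, \cite{MTV1}, \cite{MTV2})\ \
{\it Let $0\leq d_1<\dots<d_r$, and let $\mu$ be the partition with parts
$d_i-i+1$. Let $Z$ be a polynomial of degree $|\mu|$ with distinct real
roots. In the Schubert cell of spaces $U$ having a basis of degrees
$d_1,\dots,d_r$, the equation $\Wr(U)={\rm const}\cdot Z$ defines a reduced
scheme of $f^\mu$ points, all of them real. Here $f^\mu$ is the number of
standard Young tableaux of shape $\mu$.}

\subsection{The projection-ramification map}\label{s12}
Let $X$ be a smooth nondegenerate projective surface with hyperplane class
$H$. A {\it projection} of $X$ to the plane is a three-dimensional space
$\Lambda$ of linear forms. Assigning to $\Lambda$ its ramification curve
gives a rational map $\rho$ from a Grassmannian to $|K_X+3H|$. Its fibres
are always taken in the open set of those $\Lambda$ whose Jacobian is not
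identically zero.

\medskip
{\bf Theorem B} (Deopurkar--Duryev--Patel, \cite{DDP}, Theorems A, C, E)\ \
{\it The map $\rho$ is generically finite onto its image. It is dominant if
and only if $X$ has minimal degree. For the Veronese surface, $\deg\rho=3$.}

\medskip
Apart from the plane, the smooth surfaces of minimal degree are the Veronese
surface and the scrolls $S(a,b)=\p(\OO(a)\oplus\OO(b))$, $1\leq a\leq b$. We
give them their standard real structures. In \cite{DDP} the degree of $\rho$
is found for $S(1,b)$ and $S(2,2)$, and computed experimentally for
$b\leq4$. Under the heading ``Picture over the real numbers'', the authors
raise the problem of extending the work around the Shapiro conjecture to
varieties of minimal degree of higher dimension. Two basic questions arise.

\medskip\noindent
{\it PROBLEM\ \ Can all $\deg\rho$ projections with a given ramification
curve be real? Is their reality forced if the ramification curve is
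sufficiently real?}

\medskip
Theorem~A does not apply directly. The map $\rho$ has a base locus in
general, so its degree is not the degree of the Grassmannian.

Let us write $\rho$ in coordinates for $X=S(a,b)$. Put
$$d=a+b,\qquad K=d+a-2 .$$
Linear forms on $X$ are the elements of $\Poly_a\oplus\Poly_b$. A basis of
$\Lambda$ is a pair of vectors $A_1\in\Poly_a^3$, $A_2\in\Poly_b^3$, and the
projection is $(x,t)\mapsto t_1A_1(x)+t_2A_2(x)$. Its ramification curve is
\begin{equation}\label{R}
R:\quad t_1s_1(x)+t_2s_2(x)=0,\qquad s_j=\det(A_1,A_2,A_j').
\end{equation}
Here $s_1\in\Poly_K$ and $s_2\in\Poly_{d+b-2}$. The roots of $s_1$ are the
points where $R$ meets the directrix $t_2=0$.

\subsection{Totally real fibres}\label{s13}
We first give a precise meaning to the condition
$|c_1|\gg|c_2|\gg\dots\gg|c_K|$. Write $\R^*=\R\setminus\{0\}$.

\medskip
{\bf Definition}\ \ A subset of $\R^*$ is {\it large} if it contains all
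numbers of sufficiently large absolute value. For $K>1$, a set
$\mathcal C\subset(\R^*)^K$ is {\it large} if there is a large set
$\mathcal C'\subset(\R^*)^{K-1}$ such that, for each $c'\in\mathcal C'$, we
have $(c_1,c')\in\mathcal C$ whenever $|c_1|$ is sufficiently large.

\medskip
The following facts are immediate by induction on $K$. Large sets are
non-empty. A finite intersection of large sets is large. Multiplying the
coordinates by fixed elements of $\R^*$ preserves largeness. The complement
of a proper algebraic subset is large. In particular, large sets are Zariski
dense.

\medskip
{\bf Theorem 1}\ \ {\it Let $X=S(a,b)$. Let $z_1,\dots,z_K$ be any distinct
real numbers, and $s_1=\prod_k(x-z_k)$. There is a large set
$\mathcal C\subset(\R^*)^K$ with the following property. If
$s_2\in\Poly_{d+b-2}$ is real and
$$\bigl(1/s_2(z_1),\dots,1/s_2(z_K)\bigr)\in\mathcal C,$$
then the curve {\rm(\ref{R})} is the ramification curve of exactly
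$\deg\rho$ projections. All of them are real, and $\rho$ is unramified at
each of them.}

\medskip
{\bf Corollary from Theorem 1}\ \ {\it For every smooth surface of minimal
degree, there is a non-empty open set of real curves $R\in|K_X+3H|$ such that
$\rho^{-1}(R)$ consists of $\deg\rho$ real points.}

\medskip
The proof keeps track of the number of real projections, which is
\begin{equation}\label{D}
D(a,b)=1+\sum_{q=1}^{a-1}\ \sum_{j=0}^{d-2-2q}\binom{d-2+q}{j}\,
f^{(q,q,q,1^{d-2-2q-j})}.
\end{equation}
For $(a,b)=(2,2),(2,3),(2,4),(3,3),(3,4),(4,4)$ this gives
$2,6,17,22,92,422$, in agreement with Table~1 of \cite{DDP}.

\subsection{Real ramification does not force reality}\label{s14}
One may hope to drop the condition on the scales, as in the passage from
\cite{So} to \cite{EG}, perhaps after fixing the signs of the numbers
$s_2(z_k)$. Take $a=b$, so that $X\cong\p^1\times\p^1$. The natural analogue
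of a divisor with only real points is then a real curve $R$ that meets
{\it every} real horizontal curve $t={\rm const}$ in $K$ distinct real
points. This means that the roots of $s_1$ and $s_2$ are real and interlace.

\medskip
{\bf Theorem 2}\ \ {\it The scroll $S(5,5)$ has a non-real projection whose
ramification curve is real and meets every real horizontal curve in $13$
distinct real points.}

\medskip
Thus for surfaces the first question of the Problem has a positive answer,
and the second, in the form just described, has a negative one. We do not
treat scrolls of dimension three or more, and we give no explicit bounds for
the set $\mathcal C$.

\subsection{The method}\label{s15}
The rulings of the scroll project to a family of lines, that is, to a rational
curve in the dual plane. We attach to this curve a linear functional on
polynomials, defined by a sum over the roots of an intermediate Wronskian.
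Prescribing $R$ amounts to prescribing this functional. In the setting of
Theorem~1, the functional is a combination of evaluations at the points $z_k$.

When the coefficient of one evaluation tends to infinity, a solution can
behave in only three ways. It acquires a cusp, or it acquires a base point,
or it tends to a solution of the problem with a single evaluation. The first
two cases are handled by induction. An explicit differential operator turns
the third into a fibre of the Wronski map on a Grassmannian of higher rank,
where Theorem~A applies.

Separating scales to obtain real solutions is Sottile's method, \cite{So}.
The equations of the third case have the form of Bethe equations for the
$\mathfrak{gl}_{3|1}$ Gaudin model, see \cite{HMVY}. The idea of trading an
odd variable for a space of polynomials of larger dimension comes from the
known relation between the super and the ordinary Gaudin models, see
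\cite{CL}. We prove directly everything that we need of this relation.

\bigskip\noindent
{\bf Plan of the paper}

In Sec.~\ref{s2} we define the functional and restate the problem in terms of
it (Proposition~\ref{P1}). Sec.~\ref{s3} treats a single evaluation
(Proposition~\ref{P2}). In Sec.~\ref{s4} we classify the limits of solutions
(Proposition~\ref{P3}), continue solutions away from these limits
(Proposition~\ref{P4}), and carry out the induction (Proposition~\ref{P5}).
The theorems are deduced in Sec.~\ref{s5}.

\section{Nets of polynomials and their functionals}\label{s2}

We regard the elements of $\Poly_m$ as binary forms of degree $m$. Thus roots
are counted on $\p^1$, and ``coprime'' means ``without a common root on
$\p^1$''. The Wronskians below are covariant under M\"obius transformations,
so we may change the coordinate $x$ by a real M\"obius transformation when
convenient. Denote by $\ev_z\in\Poly_m^*$ the evaluation at $z$. A real change
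of coordinate multiplies it by a non-zero real number.

\subsection{Nets with prescribed cusps}\label{s21}
A {\it net} is a point $V\in G_3(\Poly_d)$. We write a basis of $V$ as a
vector $f=(f_0,f_1,f_2)$. For a point $p$, let $\Omega(p)$ be the Schubert
variety of nets for which $f(p)$ and $f'(p)$ are linearly dependent. It has
codimension two. On $\Omega(p)$ the vector $f\times f'$ vanishes at $p$, and
$\det(f,f',f'')$ vanishes at $p$ to order at least two.

Let $Z$ be a monic polynomial of degree $\kappa$ with distinct real roots.
Define the scheme $Y=Y(d,Z)$ and two integers by
$$
Y=\bigcap_{Z(p)=0}\Omega(p),\qquad n=3d-6-2\kappa,\qquad e=2d-2-\kappa .
$$
The dimension of $Y$ at each of its points is at least $n$. On $Y$ put
$$
\gamma=\frac{f\times f'}{Z}\in\Poly_e^3,\qquad
W=\frac{\det(f,f',f'')}{Z^2}\in\Poly_n .
$$
Since $W\neq0$, the scheme $Y$ is empty if $n<0$. It is also empty if $d<2$.
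Direct calculation gives
\begin{equation}\label{id}
\gamma\times\gamma'=Wf,\qquad \det(\gamma,\gamma',\gamma'')=ZW^2 .
\end{equation}
Let $\Gamma$ be the three-dimensional space spanned by the components of
$\gamma$. We call $V$ {\it regular} if $\gamma$ has no zero on $\p^1$. The
regular nets form an open subscheme $Y^\circ=Y^\circ(d,Z)$.

Write the vanishing orders of $V$ at a point $p$ as
$$\beta,\quad \beta+\alpha+1,\quad \beta+\alpha+\nu+2,
\qquad \alpha,\beta,\nu\geq0 .$$
If $Z(p)\neq0$, then
\begin{equation}\label{ord}
\ord_p\gamma=2\beta+\alpha,\qquad \ord_pW=3\beta+2\alpha+\nu .
\end{equation}
If $Z(p)=0$, then $\alpha+\beta\geq1$, and the two orders are smaller by $1$
and by $2$ respectively. Consequently,
\begin{equation}\label{ineq}
\begin{array}{l}
\ord_pW\geq\ord_p\gamma\ \text{ for all }p,\\
\ord_pW>\ord_p\gamma\ \text{ if }\gamma(p)=0\text{ and }Z(p)\neq0 .
\end{array}
\end{equation}

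\subsection{The functional of a regular net}\label{s22}
Let $V\in Y^\circ$. A general $y\in\Gamma$ is coprime to $W$. Define
\begin{equation}\label{psi}
\psi_V(g)=\sum_{y(t)=0}\frac{g(t)}{W(t)},\qquad g\in\Poly_n,
\end{equation}
where the $e$ roots $t\in\p^1$ are counted with multiplicity. Note that
$\psi_V(W)=e\neq0$.

Choose the coordinate so that $\deg W=n$. By (\ref{id}),
$W$ divides $\gamma\times\gamma'$. Hence there is a unique polynomial $h$ of
degree less than $n$ with
$$\gamma'\equiv h\gamma\pmod W .$$
The residue theorem for the form $gy'\,dx/(Wy)$ gives
\begin{equation}\label{res}
\psi_V(g)=e\cdot\frac gW(\infty)-\sum_{W(w)=0}\ \Res_{x=w}\frac{gh}{W}\,dx .
\end{equation}
So $\psi_V$ does not depend on $y$. A change of the basis $f$ multiplies it by
a scalar. We obtain a morphism, defined over $\R$,
$$\Psi:Y^\circ\longrightarrow\p(\Poly_n^*),\qquad V\mapsto[\psi_V].$$

\medskip
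{\bf Definition}\ \ Let $\varphi\in\Poly_n^*$. A {\it solution of the problem
$(d,Z,\varphi)$} is a net $V\in Y^\circ(d,Z)$ such that
$\psi_V=\lambda\varphi$ for some $\lambda\in\C^*$. It is {\it simple} if it
is a reduced isolated point of the scheme $\Psi^{-1}([\varphi])$.

\medskip
Since $\dim Y\geq n$ everywhere, at a simple solution $Y$ is smooth and $\Psi$
is a local biholomorphism.

\begin{lemma}\label{L1}
Suppose that $\deg W=n$ and $\psi_V=\sum_k\lambda_k\ev_{z_k}$, where the $z_k$
are distinct and finite. Put $m_k=\lambda_kW(z_k)$ and $Q=\prod_k(x-z_k)$, and
define a polynomial $P$ by $P/Q=\sum_km_k/(x-z_k)$. Then $\sum_km_k=e$, and $W$
divides $Q\gamma'-P\gamma$.
\end{lemma}

\pf The first claim is the equality $\psi_V(W)=e$. For the second, put
$g_u(x)=(W(x)-W(u))/(x-u)$. Formula (\ref{res}) and Lagrange--Hermite
interpolation give $\psi_V(g_u)=-h(u)$. On the other hand,
$$Q(u)\sum_k\lambda_kg_u(z_k)\equiv-P(u)\pmod{W(u)} .$$
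Hence $Qh\equiv P\pmod W$. \fin

\subsection{Projections of a scroll as solutions}\label{s23}
Let $X=S(a,b)$, $Z=1$ and $n=3d-6$. Let $s_1\in\Poly_{d+a-2}$ and
$s_2\in\Poly_{d+b-2}$ be coprime. They generate a complete intersection ideal
$I$ in the ring of binary forms, with socle degree $n$. So $I_n$ is the kernel
of a functional $\varphi_s$, unique up to a scalar. By Macaulay duality, $I_n$
determines $I$, see \cite{IK}.

If $s_1=\prod_{k=1}^K(x-z_k)$ has distinct roots, then we may take
\begin{equation}\label{phis}
\varphi_s=\sum_{k=1}^K\frac{\ev_{z_k}}{s_1'(z_k)\,s_2(z_k)} .
\end{equation}
Indeed, this functional is non-zero because $K\leq n+1$. It kills the multiples
of $s_1$. It also kills $s_2\Poly_{K-2}$, by the Euler--Jacobi identity
$\sum_kg(z_k)/s_1'(z_k)=0$ for $\deg g\leq K-2$.

\begin{prop}\label{P1}
Let $R$ be the curve {\rm(\ref{R})}, with $s_1,s_2$ coprime. Send a projection
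$(A_1,A_2)$ to the net with basis $f=A_1\times A_2$. This is a bijection from
$\rho^{-1}(R)$ to the set of solutions of $(d,1,\varphi_s)$. If $R$ is real,
the bijection commutes with conjugation.
\end{prop}

\pf First let $V$ be any regular net, and let $A\in\Poly_m^3$ satisfy
$A\cdot f=0$. We claim that $\psi_V$ kills the multiples of
$A\cdot f'\in\Poly_{d+m-2}$. Taking scalar products with $f,f',f''$, one
checks that
$$WA=(A\cdot f'')\gamma-(A\cdot f')\gamma' .$$
For a general constant vector $\ell$, the polynomial $y=\ell\cdot\gamma$ has
$e=2d-2$ simple finite roots and is coprime to $W$. For
$g\in\Poly_{2d-4-m}$ we get
$$
\psi_V\bigl((A\cdot f')g\bigr)
=-\sum_{y(t)=0}\frac{(\ell\cdot A)(t)\,g(t)}{y'(t)}=0,
$$
because the numerator has degree at most $e-2$. This proves the claim.

Now let $(A_1,A_2)\in\rho^{-1}(R)$ and $f=A_1\times A_2$. After scaling,
\begin{equation}\label{sg}
s_j=-A_j\cdot f',\qquad f\times f'=s_2A_1-s_1A_2 .
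\end{equation}
A zero of $f$ would be a common root of $s_1,s_2$. So $f$ has no zeros, and
$A_1,A_2$ form a basis of its syzygies. As $a\geq1$, there is no constant
syzygy, so $f$ is a basis of a net $V$. By (\ref{sg}), $V$ is regular. By the
claim, $V$ is a solution.

Conversely, let $V$ be a solution. By (\ref{ord}), $f$ has no zeros. Its
syzygies therefore have a basis $\tilde A_1,\tilde A_2$ of degrees
$1\leq\tilde a\leq\tilde b$, with $\tilde a+\tilde b=d$ and
$\tilde A_1\times\tilde A_2=f$. The forms $\tilde s_j=-\tilde A_j\cdot f'$ are
coprime, by the second identity in (\ref{sg}) and the regularity of $V$. By the
claim and Macaulay duality, they generate $I$. Hence
$(\tilde a,\tilde b)=(a,b)$, and after a change of the basis of syzygies we have
$-A_j\cdot f'=s_j$. Then $(A_1,A_2)$ is a projection in $\rho^{-1}(R)$ which
is sent to $V$.

Finally, $A_j$ is determined by $f$ and $s_j$. Indeed, a vector orthogonal to
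$f$ and $f'$ is a multiple of $\gamma$, and $b<2d-2$. So the map is
injective. \fin

\section{The problem with a single evaluation}\label{s3}

For integers $d$ and $\kappa\geq0$, put $n=3d-6-2\kappa$ and $q=\kappa+2-d$.
Define
$$
E(d,\kappa)=\begin{cases}
f^{(q,q,q,1^n)}&\text{if }q\geq1\text{ and }n\geq0,\\
1&\text{if }q=n=0,\\
0&\text{otherwise.}
\end{cases}
$$
Note that $q=e-2-n$ and $\kappa=3q+n$.

\begin{prop}\label{P2}
Let $z$ be real, $Z(z)\neq0$. The problem $(d,Z,\ev_z)$ has exactly
$E(d,\kappa)$ solutions. All of them are real and simple.
\end{prop}

\pf We may assume that $d\geq2$ and $n\geq0$. Move $z$ to $\infty$. For a
solution, $\psi_V(W)\neq0$ gives $\deg W=n$. We normalize $W$ to be monic. The
residue pairing on $\C[x]/(W)$ is nondegenerate. So, by (\ref{res}), the scheme
$\Psi^{-1}([\ev_\infty])$ is defined in the open set $\deg W=n$ of $Y^\circ$
by the equations $h=0$, that is, by the condition
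\begin{equation}\label{div}
W\ \text{ divides }\ \gamma' .
\end{equation}
By (\ref{id}), $\Wr(\Gamma)=ZW^2$ has degree $\kappa+2n=3(e-2)$. Hence $\Gamma$
has a basis of degrees $e-2,e-1,e$. By (\ref{div}), a non-constant element of
$\Gamma$ has degree greater than $n$. Thus either $q\geq1$, or $q=n=0$. From
now on we assume that one of these holds.

For a monic $W$ of degree $n$, consider the operator
$$
M_WF=\sum_{i=0}^n(-1)^iW^{(n-i)}F^{(i)} .
$$
It satisfies
$$(M_WF)'=(-1)^nWF^{(n+1)},\qquad M_W1=n!\,.$$
Therefore $M_W$ maps $\Poly_e$ onto the space of those $y\in\Poly_e$ for which
$W$ divides $y'$, and it preserves all degrees greater than $n$. Its kernel
$U_W$ is a hyperplane in $\Poly_n$ not containing $1$, so it has a basis of
degrees $1,\dots,n$. The pairing $(W,F)\mapsto M_WF$ on $\Poly_n$ is
nondegenerate. Hence every such hyperplane equals $U_W$ for a unique monic $W$.

The monic differential operator with kernel $U_W$ is
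$$L=(-1)^nW^{-1}M_W=\partial^n-(W'/W)\,\partial^{n-1}+\cdots,$$
so $\Wr(U_W)=W$. For any three further functions, the classical factorization
of the Wronskian gives, up to constants,
\begin{equation}\label{fac}
\begin{aligned}
\Wr(U_W,F_0,F_1,F_2)&=W\cdot\Wr(LF_0,LF_1,LF_2)\\
&=W^{-2}\,\Wr(M_WF_0,M_WF_1,M_WF_2).
\end{aligned}
\end{equation}

To a solution $V$ assign the space $U=M_W^{-1}(\Gamma)$. It has a basis of
degrees $1,\dots,n,e-2,e-1,e$, which corresponds to the partition
$\mu=(q,q,q,1^n)$. By (\ref{fac}), $\Wr(U)=Z$. The space $U$ determines in turn
$$
U_W=U\cap\Poly_n,\qquad W,\qquad \Gamma=M_WU,\qquad f=\gamma\times\gamma'/W .
$$
All these constructions commute with conjugation and remain valid over
$\C[\varepsilon]/(\varepsilon^2)$. Thus $V\mapsto U$ is a morphism from
$\Psi^{-1}([\ev_\infty])$ to the scheme of Theorem~A, injective on points and
on tangent vectors. Hence all solutions are real and simple.

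It remains to prove that every point $U$ of that scheme occurs. Define $W$,
$\Gamma$ and $f$ by the last display. Then (\ref{div}) holds, and by
(\ref{fac}) we may scale $\gamma$ so that
$\det(\gamma,\gamma',\gamma'')=ZW^2$. The vector $f$ is a polynomial of degree
at most $2e-2-n=d$, and
$$f\times f'=Z\gamma,\qquad \det(f,f',f'')=Z^2W .$$
So $f$ is a basis of a net $V\in Y$ with the given $\gamma$ and $W$.

The vector $\gamma$ does not vanish at $\infty$, since $\Gamma$ contains a
polynomial of degree $e$. Suppose that $\gamma(p)=0$ at a finite point, and let
$k=\ord_pW$. By (\ref{div}), $\ord_p\gamma\geq k+1$. Then
$\ord_p\Wr(\Gamma)\geq3k+3$, whereas $\ord_p(ZW^2)\leq2k+1$. This contradiction
shows that $V$ is regular, so $V$ is a solution. \fin

\section{Degeneration of the functional}\label{s4}

Fix distinct real numbers $z=z_1,z_2,\dots,z_K$ which are not roots of $Z$. In
this section $K\geq2$ is arbitrary. Put
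$$
\xi=x-z,\qquad \varphi'=\sum_{k=2}^Kc_k\ev_{z_k},\qquad
\varphi_T=T\ev_z+\varphi' .
$$
Write $\varphi'\xi^j$ for the functional $g\mapsto\varphi'(\xi^jg)$ on
$\Poly_{n-j}$. It is again a combination of $\ev_{z_2},\dots,\ev_{z_K}$, with
coefficients $c_k(z_k-z)^j$. A net $V_0\in Y(d,Z)$ is called {\it a limit net}
if it is of one of the following three types:
\begin{itemize}
\item[(0)] $V_0$ is a solution of $(d,Z,\ev_z)$;
\item[(1)] $V_0=\tilde V$, where $\tilde V$ is a solution of
$(d,Z\xi,\varphi'\xi^2)$;
\item[(2)] $V_0=\xi\tilde V$, where $\tilde V$ is a solution of
$(d-1,Z,\varphi'\xi^3)$.
\end{itemize}
For a limit net of type $(m)$, the vector $\gamma$ vanishes to order exactly $m$
at $z$ and has no other zeros. For $m=1,2$ we have
$$
\gamma=\xi^m\tilde\gamma,\qquad W=\xi^{m+1}\tilde W,\qquad
\psi_{\tilde V}=\lambda_0\,\varphi'\xi^{m+1}
$$
with some $\lambda_0\neq0$. Here $\tilde\gamma,\tilde W$ belong to $\tilde V$.

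\subsection{Limits of solutions}\label{s41}

\begin{prop}\label{P3}
For all $c'=(c_2,\dots,c_K)$ outside a proper algebraic subset of $\C^{K-1}$,
the following holds. Let $|T_i|\to\infty$, and let $V_i\in Y^\circ$ satisfy
$\psi_{V_i}=\lambda_i\varphi_{T_i}$. Suppose that $V_i\to V_0$, the bases being
chosen convergent. Then $V_0$ is a limit net. If it is of type {\rm(1)} or
{\rm(2)}, then $\lambda_i\to\lambda_0$.
\end{prop}

\pf {\it The exceptional set.} Call $c'$ exceptional if some $c_k$ is zero, or
if there are $r\geq1$ and a non-zero form $B\in\Poly_{n-r}$ such that
\begin{itemize}
\item $B$ has at most $r-1$ distinct roots which are not roots of $Z\xi$;
\item the set $S=\{k\geq2:\ B(z_k)\neq0\}$ is not empty;
\item $\varphi'(B\xi g)=0$ for all $g\in\Poly_{r-1}$.
\end{itemize}
If $|S|\leq r$, the last condition forces $c_k=0$ for $k\in S$. If $|S|>r$, it
consists of $r$ independent linear equations on $c'$, while $B$, up to a
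scalar, varies in finitely many families of dimension at most $r-1$. So the
exceptional $c'$ lie in a proper algebraic subset. Assume that $c'$ is not
exceptional.

If $V_0$ is regular, then it is of type (0) by the continuity of $\Psi$.
Suppose that it is not regular. Denote by $\gamma_i,W_i$ the data of $V_i$.
Choose the coordinate so that $\infty$ is not a root of $ZW_0$ and is none of
the $z_k$. Let $B$ be the monic greatest common divisor of the components of
$\gamma_0$. By (\ref{ineq}), $W_0=BH$ for a polynomial $H$, and every root of
$B$ which is not a root of $Z$ is a root of $H$. Put $r=\deg H=n-\deg B$.

Choose a constant vector $\ell$ such that $y_i=\ell\cdot\gamma_i$ is coprime to
$W_i$ for all $i\geq1$, and such that $y_0=B\tilde y$ has degree $e$, with
$\tilde y$ coprime to $W_0$. This excludes only countably many hyperplanes. For
large $i$, write $y_i=B_i\tilde y_i$ with $B_i\to B$ and
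$\tilde y_i\to\tilde y$. For $g\in\Poly_r$, the roots of $B_i$ contribute
nothing to the sum (\ref{psi}) for $\psi_{V_i}(B_ig)$. Hence
\begin{equation}\label{lim}
\lambda_i\,\varphi_{T_i}(B_ig)\ \longrightarrow\
\sum_{\tilde y(t)=0}\frac{g(t)}{H(t)},\qquad g\in\Poly_r .
\end{equation}
For $g=H$ the limit equals $\deg\tilde y$. It is positive, since $\Gamma$ is
three-dimensional.

\medskip
{\it The numbers $\lambda_i$ are bounded.} Suppose that $|\lambda_i|\to\infty$
along a subsequence. Taking $g=1$ in (\ref{lim}), we get $B(z)=0$. So $z$ is a
root of $H$. Thus $r\geq1$, and $B$ has at most $r-1$ distinct roots which are
not roots of $Z\xi$. Taking $g$ divisible by $\xi$, we get
$\varphi'(B\xi\,\Poly_{r-1})=0$. Since $c'$ is not exceptional, $B$ vanishes at
all the $z_k$, and then so does $H$. But then $\varphi_{T_i}(B_iH)=0$ for all
$i$. This contradicts (\ref{lim}) with $g=H$.

\medskip
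{\it The zeros of $\gamma_0$.} Pass to a subsequence with
$\lambda_i\to\lambda$, and apply Lemma~\ref{L1} to $V_i$. For $k\geq2$ the
numbers $m_k$ tend to $\lambda c_kW_0(z_k)$. Since $\sum_km_k=e$, the number
$m_1$ converges as well. In the limit we obtain a polynomial $P_0$ such that
\begin{equation}\label{div0}
W_0\ \text{ divides }\ Q\gamma_0'-P_0\gamma_0 .
\end{equation}
Let $p$ be a root of $B$, of multiplicity $m\geq1$.

If $p$ is none of the $z_k$, the vector in (\ref{div0}) has order $m-1$ at $p$.
This contradicts (\ref{ineq}). If $p=z_k$ with $k\geq2$, then $W_0(p)=0$ gives
$P_0(p)=0$, so this vector has order exactly $m$ at $p$. This contradicts the
second line of (\ref{ineq}). Hence $p=z$ and $B=\xi^m$.

Write $\gamma_0=\xi^m\tilde\gamma$, and use the notation of (\ref{ord}) at $z$.
Then $m=2\beta+\alpha$ and $\ord_zW_0=m+\alpha+\beta+\nu$. By (\ref{div0}), the
vector
$$Q\tilde\gamma'+(mQ/\xi-P_0)\,\tilde\gamma$$
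is divisible by $\xi^{\alpha+\beta+\nu}$. Hence so is
$Q\,\tilde\gamma\times\tilde\gamma'$. By (\ref{id}), the vector
$\tilde\gamma\times\tilde\gamma'=\xi^{-2m}W_0f$ has order $\nu$ at $z$. Since
$Q$ has a simple root at $z$, we conclude that $\alpha+\beta=1$.

If $\alpha=1$, then $m=1$ and $V_0=\tilde V\in Y^\circ(d,Z\xi)$. If $\beta=1$,
then $m=2$ and $V_0=\xi\tilde V$ with $\tilde V\in Y^\circ(d-1,Z)$. In both
cases $H=\xi\tilde W$. For $g$ divisible by $\xi$, formula (\ref{lim}) now reads
$$\lambda\,\varphi'\xi^{m+1}=\psi_{\tilde V}.$$
So $V_0$ is a limit net and $\lambda=\lambda_0$. This value does not depend on
the subsequence. \fin

\subsection{Continuation of solutions}\label{s42}
We say that a limit net is {\it simple} if the corresponding solution in (0),
(1) or (2) is simple. The next statement holds for every $c'$.

\begin{prop}\label{P4}
Let $V_0$ be a simple limit net. For all sufficiently large $|T|$, there is a
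simple solution $V(T)$ of $(d,Z,\varphi_T)$, and $V(T)\to V_0$ as
$|T|\to\infty$. It is the only solution near $V_0$ in the case of type
{\rm(0)}, and the only one with $(V,\lambda)$ near $(V_0,\lambda_0)$ in the
case of types {\rm(1)} and {\rm(2)}.
\end{prop}

\pf For type (0) this is clear, since $\Psi$ is a local biholomorphism at $V_0$
and $[\varphi_T]\to[\ev_z]$. Let $V_0$ be of type $(m)$, $m=1,2$. Note that
$n\geq m+1$.

\medskip
{\it The equations.} Choose a basis $f$ of $V_0$ with leading terms
$1,\xi^2,\xi^{3+\nu}$ at $z$ if $m=1$, and $\xi,\xi^2,\xi^{3+\nu}$ if $m=2$.
Adding combinations of the remaining powers of $\xi$ gives a chart of the
Grassmannian, with a basis of each net in it. Choose
$\ell=(\ell_0,\ell_1,\ell_2)$ such that, at $V_0$, the polynomial
$y=\ell\cdot\gamma$ has degree $e$ and $y/\xi^m$ is coprime to $W$. In
particular $\ell_2\neq0$.

For $V\in Y$ near $V_0$, factor $y=B\tilde y$, where
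$$B=\xi^m+b_{m-1}\xi^{m-1}+\dots+b_0$$
is close to $\xi^m$. Let $\overline W=w_0+\dots+w_{m-1}\xi^{m-1}$ be the
remainder of $W$ modulo $B$. The functions $b_j,w_j$ are holomorphic. They
extend to a neighbourhood of $V_0$ in the Grassmannian by Weierstrass
preparation and division at $z$, because $Z(z)\neq0$. The functional
$$\tau_V(g)=\sum_{\tilde y(t)=0}\frac{g(t)}{W(t)}$$
is holomorphic in $V$ as well.

If $V$ is regular, then $\sigma=\psi_V-\tau_V$ satisfies
\begin{equation}\label{sig}
\begin{array}{ll}
\sigma(Bg)=0,&g\in\Poly_{n-m},\\[2pt]
\sigma(\overline Wg)=\sum_{B(t)=0}g(t),\qquad&g\in\Poly_{m-1}.
\end{array}
\end{equation}
If $B$ and $W$ are coprime, this follows from (\ref{psi}), and in that case
(\ref{sig}) determines $\sigma$. For other regular $V$ it follows by continuity
in $\ell$.

Put $\varepsilon=1/T$, $\eta=\varepsilon/\lambda$ and
$\chi=\lambda\varphi'-\tau_V$. The equation $\psi_V=\lambda\varphi_T$ says that
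$\sigma=\eta^{-1}\ev_z+\chi$. Substituting this into (\ref{sig}), we get
\begin{align}
&b_0+\eta\,\chi(B)=0,\qquad w_0+\eta\,\chi(\overline W)=m\eta,\label{e1}\\
&b_1+\chi(\xi\overline W)=0\qquad(\text{only if }m=2),\label{e2}\\
&\chi(B\xi g)=0,\qquad g\in\Poly_{n-m-1}.\label{e3}
\end{align}
These are $n+1$ holomorphic equations in
$(V,\lambda,\varepsilon)\in Y\times\C^*\times\C$. They define a complex
subspace germ $\mathcal S$ at $(V_0,\lambda_0,0)$, and $\dim\mathcal S\geq1$.

\medskip
{\it The fibre over $\varepsilon=0$.} Let $\Sigma$ be $\Omega(z)$ if $m=1$, and
the variety of nets divisible by $\xi$ if $m=2$. Near $V_0$ it is smooth of
codimension $m+1$ in the Grassmannian. On $\Sigma$ we have $B=\xi^m$ and
$\overline W=0$. We claim that at $\varepsilon=0$ the $m+1$ equations
(\ref{e1}), (\ref{e2}) generate the ideal of $\Sigma$. It is enough to check
that their differentials at $V_0$ are independent.

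At $V_0$, the differential $db_0$ is a non-zero multiple of $d\,y(z)$. Also
$dw_0=d\,W(z)$, because $\xi^{m+1}$ divides $W$ there. Up to non-zero constant
factors, their values are as follows.
\begin{itemize}
\item If $m=1$, on the variation $\delta f=(0,u\xi,v\xi)$ they are
$\ell_2u-\ell_1v$ and $v$.
\item If $m=2$, on the variation $\delta f=(0,u,v)$ they are
$\ell_1v-\ell_2u$ and $v$.
\end{itemize}
So $db_0$ and $dw_0$ are independent. For $m=2$, consider also the path
$V=(\xi+u)\tilde V$. Along it $B=(\xi+u)^2$ and $\overline W=0$. On its tangent
vector, $db_0$ and $dw_0$ vanish, while the differential of the left hand side of
(\ref{e2}) equals $2$. The claim follows.

The scheme $Y\cap\Sigma$ is $Y(d,Z\xi)$ for $m=1$ and $\xi\cdot Y(d-1,Z)$ for
$m=2$. On it, (\ref{e3}) reads $\lambda\varphi'\xi^{m+1}=\psi_{\tilde V}$. Since
$V_0$ is simple, the fibre of $\mathcal S$ over $\varepsilon=0$ is a reduced
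point. Together with $\dim\mathcal S\geq1$, this shows that $\mathcal S$ is a
smooth curve with local coordinate $\varepsilon$.

\medskip
{\it The other fibres.} Along $\mathcal S$ all the $b_j,w_j$ are
$O(\varepsilon)$, and (\ref{e1}) gives $w_0=m\eta+O(\varepsilon^2)$. The
resultant of $B$ and $\overline W$ is $w_0$ if $m=1$, and
$w_0^2-b_1w_0w_1+b_0w_1^2$ if $m=2$. So it is non-zero for small
$\varepsilon\neq0$.

At such a point of $\mathcal S$, the polynomials $y$ and $W$ are coprime. By
(\ref{ineq}), $V$ is regular. Near this point the equations
(\ref{e1})--(\ref{e3}) are equivalent to $\psi_V=\lambda\varphi_T$, because
(\ref{sig}) determines $\sigma$. Hence $V$ is a simple solution. Every solution
with $(V,\lambda)$ near $(V_0,\lambda_0)$ satisfies (\ref{e1})--(\ref{e3}), which
gives the uniqueness. \fin

\subsection{Reality of the solutions}\label{s43}

\begin{prop}\label{P5}
Let $K\geq1$, and let $z_1,\dots,z_K$ be distinct real numbers which are not
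roots of $Z$. For all $c$ in a large subset of $(\R^*)^K$, the problem
$(d,Z,\sum_kc_k\ev_{z_k})$ has exactly
\begin{equation}\label{N}
N_K(d,\kappa)=\sum_{k=0}^{K-1}\ \sum_{j=0}^k\binom kj\,E(d-j,\kappa+k-j)
\end{equation}
solutions. All of them are real and simple.
\end{prop}

\pf We use induction on $K$, for all $d$ and $Z$ at once. The case $K=1$ is
Proposition~\ref{P2}. Let $K\geq2$. There is a large set of $c'$ for which
Proposition~\ref{P3} applies and the statement holds for both problems
$(d,Z\xi,\varphi'\xi^2)$ and $(d-1,Z,\varphi'\xi^3)$. Here we use that largeness
is preserved by rescaling the coordinates and by finite intersections.

Fix such a $c'$. By Proposition~\ref{P2} and the induction hypothesis, all limit
nets are real and simple. Their number is
$$E(d,\kappa)+N_{K-1}(d,\kappa+1)+N_{K-1}(d-1,\kappa)=N_K(d,\kappa).$$
For large $|T|$, Proposition~\ref{P4} gives one simple solution $V(T)$ for each
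limit net, and these solutions are distinct.

There are no other solutions for large $|T|$. Otherwise, by the compactness of
$Y$, there would be a convergent sequence of other solutions with
$|T_i|\to\infty$. This contradicts Proposition~\ref{P3} and the uniqueness in
Proposition~\ref{P4}.

For real $T$, conjugation permutes the solutions. The solutions $V(T)$ tend to
distinct real nets, so for large $|T|$ each of them is fixed. \fin

\section{Proofs of the theorems}\label{s5}

\subsection{Proof of Theorem 1}\label{s51}
Now $K=d+a-2$. By (\ref{phis}), $\varphi_s=\sum_kc_k\ev_{z_k}$ with
$c_k=1/(s_1'(z_k)s_2(z_k))$. Propositions~\ref{P1} and~\ref{P5} give a large set
$\mathcal C$ for which $\rho^{-1}(R)$ consists of $N_K(d,0)$ points, all real.

In (\ref{N}) with $\kappa=0$, the term $E(d-j,k-j)$ has $q=k+2-d$ and
$n=d-2-2q-j$. The condition $k\leq K-1$ means $q\leq a-1$. The only non-zero term
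with $q\leq0$ is the one with $k=j=d-2$, and it equals $1$. Hence $N_K(d,0)$ is
the number $D(a,b)$ of (\ref{D}).

As the real points $z_k$ and the polynomial $s_2$ vary, the curves $R$ so
obtained form a Zariski dense subset of $|K_X+3H|$. Therefore
$D(a,b)=\deg\rho$.

Finally, $\rho$ is a generically finite map between smooth varieties of the same
dimension. The local degrees at the isolated points of a fibre add up to at most
$\deg\rho$. Our fibre has $\deg\rho$ points, so all local degrees equal one, and
$\rho$ is unramified at these points. \fin

\subsection{Proof of the Corollary}\label{s52}
For a scroll, take $R$ as in Theorem~1. By the inverse function theorem, every
nearby real curve also has $\deg\rho$ real preimages, and these make up its
fibre on a dense open set of such curves. For the plane there is nothing to
prove.

For the Veronese surface, a projection is a net of conics. The net spanned by
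$$x^2+tyz,\qquad y^2+txz,\qquad z^2+txy\qquad(t\neq0)$$
has the ramification curve
$$R_u:\quad x^3+y^3+z^3=u\,xyz,\qquad u=(t^3+4)/t^2 .$$
For $u>3$, the equation $t^3-ut^2+4=0$ has three distinct real roots. So $R_u$
has three real preimages, and so do its images under ${\rm PGL}_3(\R)$. These
cubics are Zariski dense among all cubics, since a general cubic has a Hesse
normal form. One of them therefore lies in the open set over which $\rho$ is an
unramified covering. The degree of this covering is three by Theorem~B, and the
claim follows. \fin

\subsection{Proof of Theorem 2}\label{s53}
We start with $S(2,2)$. Put $A_1=(1,x,x^2)$. For $w\in\Poly_4$, $g\in\Poly_2$ and
$u\in\C$, put
$$
A_2=\Bigl(\frac{w''}6-g'+u\Bigr)A_1+\Bigl(g-\frac{w'}2\Bigr)A_1'+wA_1'' .
$$
The components of $A_2$ have degree at most two, and $(w,g,u)$ are real
coordinates on an affine chart of the nine-dimensional Grassmannian of
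projections. From (\ref{R}),
$$
s_1=-2w,\qquad s_2=2\Bigl(g^2-uw+\frac{ww''}3-\frac{(w')^2}4\Bigr).
$$
Take $w$ and $u$ real, and $g\neq0$ purely imaginary. Then the projection is not
real, but its ramification curve is real. Such projections are Zariski dense.

Fix real points $p_1<\dots<p_7$. The functionals $\ev_{p_k}$ form a basis of
$\Poly_6^*$. The map $\rho$ is dominant, and by (\ref{phis}) so is the map
$s\mapsto[\varphi_s]$, because a general functional on $\Poly_6$ is a combination
of four evaluations. For $d=4$ and $Z=1$, the map $\Psi$ is a dominant map
between smooth six-dimensional varieties, so its general fibre consists of simple
solutions. By Proposition~\ref{P1}, there is therefore a functional
$$\varphi_0=\sum_{k=1}^7a_k\ev_{p_k},\qquad a_k\in\R^*,$$
such that $(4,1,\varphi_0)$ has a simple non-real solution.

Choose six further distinct real points $z_1,\dots,z_6$. Put one between $p_k$ and
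$p_{k+1}$ whenever $a_ka_{k+1}<0$, and put the rest to the left of $p_1$. After
replacing $\varphi_0$ by $-\varphi_0$ if necessary, all the numbers
$a_k\prod_i(p_k-z_i)$ are positive.

For $i=1,\dots,6$ define $\varphi_i\in\Poly_{6+3i}^*$ as follows. In
$\varphi_{i-1}$, divide the coefficient of each $\ev_p$ by $(p-z_i)^3$, and then
add $T_i\,\ev_{z_i}$. If $(3+i,1,\varphi_{i-1})$ has a simple non-real solution
$\tilde V$, then $(x-z_i)\tilde V$ is a simple non-real limit net of type (2). By
Proposition~\ref{P4}, the problem $(4+i,1,\varphi_i)$ has a simple non-real
solution as soon as $|T_i|$ is large. We take $T_i$ real, with the sign of
$\prod_{j>i}(z_i-z_j)$.

The result is a functional $\varphi_6=\sum_{k=1}^{13}c_k\ev_{x_k}$ on $\Poly_{24}$,
with distinct real $x_k$ and all $c_k>0$, such that $(10,1,\varphi_6)$ has a
non-real solution. For $S(5,5)$ we have $d=10$ and $K=13$. Put
$$
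s_1=\prod_{k=1}^{13}(x-x_k),\qquad
s_2=s_1\cdot\sum_{k=1}^{13}\frac1{c_k\,s_1'(x_k)^2\,(x-x_k)} .
$$
These forms are coprime, and $\varphi_s=\varphi_6$ by (\ref{phis}). By
Proposition~\ref{P1}, the curve (\ref{R}) is the ramification curve of a non-real
projection. The function $s_2/s_1$ has $13$ real poles with positive residues.
Hence every non-zero real form $t_1s_1+t_2s_2$ has $13$ distinct roots on
$\R\p^1$. \fin

\end{document}
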